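\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[The Noise Threshold for Robust Reconstruction]{The Noise Threshold for Robust Reconstruction on Trees with a Growing Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how much boundary noise the $q$-state Potts broadcast process on a Galton-Watson tree tolerates as $q\to\infty$. Let $d$ be the mean offspring and $\lambda$ the copying probability. For $d\lambda^2<1<d\lambda$ we give a criterion for arbitrary noise channels with distinct rows. If an explicit divergence of the rows exceeds one constant, then noisy and noiseless root posteriors agree asymptotically. If it stays below another constant and the offspring law has an exponential moment, then the root cannot be reconstructed. For symmetric noise the transition is sharp, and we find the critical retention probability with its power of $q$, its logarithmic correction and its leading constant. For $d\lambda^2>1$, every channel with distinct rows is harmless at large depth. These results strengthen a theorem of Lee.
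\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Potts broadcast process, the root $\rho$ of a Galton-Watson tree carries a uniform label from $[q]=\{1,\dots,q\}$. Edges are open independently with probability $\lambda\in(0,1)$. An open edge hands the label of the parent to the child, and a closed edge gives the child a new uniform label. An observer sees the tree down to depth $k$, together with the labels at that depth, which we call the boundary. The task is to infer the label of the root.

Suppose that the boundary labels pass independently through a noise channel. Lee~\cite{Lee26} showed that, if the mean offspring $d$ satisfies $d\lambda>1$ and $q\to\infty$, many channels have no asymptotic effect on the root posterior. These include channels that corrupt almost every label, as long as the errors are spread thinly. Lee's condition is only sufficient, which raises the following question.
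\begin{center}
\begin{minipage}{0.82\textwidth}
\itshape
Which noise channels leave the root posterior asymptotically intact, and what happens when the noise is stronger?
\end{minipage}
\end{center}

The answer is governed by the exponent $p$ with $d\lambda^p=1$. Our main results, Theorems~\ref{thm:general} and~\ref{thm:sharp}, say roughly the following.

\begin{thm}[Informal]
Let $d\lambda^2<1<d\lambda$, and let the offspring law have an exponential moment. Consider any channel with distinct rows, and let $\ell$ be the likelihood ratio that one noisy observation gives to a label. A deep noisy boundary is as good as a noiseless one if $\ee[\ell^p\log\ell]$ is large for every label. It is useless if this quantity is small for every label. For symmetric noise, the change from all to nothing occurs when the retention probability is $(C_*+o(1))\,q^{1/p-1}(\log q)^{-1/p}$, for a constant $C_*$ that we identify.
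\end{thm}

\subsection{Related Work}

Reconstruction is possible above the Kesten-Stigum (KS) bound $d\lambda^2=1$~\cite{KS66}. Mossel~\cite{Mossel01} showed that on regular trees $d\lambda>1$ suffices once $q$ is large. For a fixed alphabet, Janson and Mossel~\cite{JM04} proved that strong enough noise destroys reconstruction below the KS bound, but not above it. Theorem~\ref{thm:general}(2) is a version of their impossibility result whose constant does not depend on $q$. In block models with many communities, Kanade, Mossel and Schramm~\cite{KMS16} showed that a vanishing fraction of revealed labels permits local recovery below the KS bound.

For two labels, equality of the noisy and noiseless accuracies was proved far above the KS bound in~\cite{MNS16} and everywhere above it in~\cite{YP24}. The results of~\cite{CS20,GP23} for more labels need $d\lambda^2$ to exceed a quantity that grows with $q$.

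The closest work is~\cite{Lee26}, whose main theorem we recall below. Three ideas in Section~\ref{sec:tests} come from that paper: the iterated two-witness rule, the monotonicity of the posterior when identified labels are discarded, and the use of conditional Jensen to pass between depths. We reprove them in the form that we need.

Without its normalization, belief propagation for a single label resembles the recursion studied by Collet, Eckmann, Glaser and Martin~\cite{CEGM84} and by Derrida and Retaux~\cite{DR14}. A moment of the type $\ee[\ell^p\log\ell]$ describes the critical manifold in~\cite{CEGM84}. Equation~\eqref{eq:DR} below is the coalescence equation of~\cite{DR14,CDDS20}, with mergers beyond a fixed size forbidden. A different cutoff is discussed in~\cite{DR14} as an artefact of numerical work. Ours is imposed by the alphabet.

\subsection{Main Results}

Fix $\lambda$ and an offspring variable $D$ with generating function $\Phi$ and mean $d$. We always assume $d\lambda>1$ and $\ee D^2<\infty$. Unless stated otherwise, constants $c,C>0$ depend only on $\Phi$ and $\lambda$. Put
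\[
\theta=\log\frac1\lambda,\qquad p=\frac{\log d}{\theta},\qquad \zeta=\frac{\log d}{\log(d\lambda)},\qquad \sigma=\frac{\ee[D(D-1)]}{d^2}.
\]
Then $1/p+1/\zeta=1$, and $d\lambda^2<1$ is equivalent to $p<2$. We say that $D$ has an exponential moment if $\Phi(x)<\infty$ for some $x>1$.

Write $\tau_u$ for the label of $u$. A boundary vertex with label $i$ shows the noisy label $\tilde\tau_u=y$ with probability $\Delta_{iy}$, where $\Delta=\Delta^{(q)}$ is a $q\times q$ stochastic matrix. Let $X_{q,k}$ and $W_{q,k}$ be the laws of $\tau_\rho$ given the first $k$ generations of the tree and, respectively, the true and the noisy boundary labels. At depth $k_q$, the optimal accuracies are $p_T(q)=\ee\max_iX_{q,k_q}(i)$ and $\tilde p_T(q)=\ee\max_iW_{q,k_q}(i)$. Let $E_k^\star$ be the noiseless accuracy at depth $k$ when labels are uniform on $[0,1]$, and let $E_\infty^\star>0$ be its decreasing limit. We write $\|\cdot\|$ for total variation and $U_q$ for the uniform law on $[q]$.

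\begin{defin}
Reconstruction is \emph{robust} at depths $(k_q)$ if, as $q\to\infty$,
\[
\ee\|X_{q,k_q}-W_{q,k_q}\|\to0\qquad\text{and}\qquad p_T(q),\ \tilde p_T(q)\to E_\infty^\star .
\]
Reconstruction \emph{fails} for a given $q$ if $\ee\max_iW_{q,k}(i)\le2q^{-1/\zeta}$ for every $k$, and $\ee\|W_{q,k}-U_q\|\to0$ as $k\to\infty$.
\end{defin}

Let $a_q=\min_i\Delta_{ii}$ and $b_q=\max\{1/q,\ \max_{i\ne y}\Delta_{iy}\}$. Lee's theorem gives robustness when $a_q(d\lambda)^{k_q}\to\infty$ and, for some integer $s>\zeta$,
\begin{equation}\label{eq:Lee}
\ee D^s<\infty\qquad\text{and}\qquad b_q^{2s-1}/a_q^{2s\zeta}\to0 .
\end{equation}
The term $1/q$ is absent from the definition of $b_q$ in~\cite{Lee26}. It does not affect~\eqref{eq:Lee}, because some off-diagonal entry is at least $(1-a_q)/q$.

Our first theorem assumes no structure on the channel. Let $\eta_q$ be the least total variation distance between two rows of $\Delta$. Put $\bar\Delta_y=q^{-1}\sum_i\Delta_{iy}$ and
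\[
I_j=\sum_{y:\,\Delta_{jy}>0}\bar\Delta_y\Big(\frac{\Delta_{jy}}{\bar\Delta_y}\Big)^{p}\log\frac{\Delta_{jy}}{\bar\Delta_y}\ \ge0 .
\]

\begin{thm}\label{thm:general}
Let $d\lambda^2<1$. There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item If $\eta_q>0$ and $I_j\ge C$ for all but $o(q)$ labels $j$, then reconstruction is robust whenever $k_q\ge C\log(q/\eta_q)$.
\item Let $D$ have an exponential moment. For any $q\ge2$, if $I_j\le c$ for all $j$, then reconstruction fails.
\end{enumerate}
\end{thm}

Some condition on the rows is needed, since labels with equal rows always have equal posterior probability. By contrast, the errors need not be spread out at all.

\begin{cor}
Let $d\lambda^2<1$. If $\eta_q>0$ and $a_q\,q^{1/\zeta}(\log q)^{1/p}\to\infty$, then reconstruction is robust whenever $k_q\ge C\log(q/\eta_q)$.
\end{cor}

\begin{proof}
Let $K\to\infty$ slowly with $q$. All but $q/K$ labels have $\bar\Delta_j\le K/q$. For these labels, $I_j\ge a_q^p(q/K)^{p-1}\log(a_qq/K)-1\to\infty$.
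\end{proof}

The sharp form of~\eqref{eq:Lee} involves a universal constant.

\begin{defin}[Merger histories]\label{def:hist}
At time $0$ there are $r$ particles, each holding one unit of fuel. Every particle burns fuel at rate one, and two particles that merge pool their fuel. A \emph{history} is a plane binary tree with $r$ leaves, together with a merger time for each internal vertex. The times must increase towards the root. At each merger the two amounts of fuel must be nonnegative and have sum at most one. Let $v_r$ be $2^{1-r}$ times the total $(r-1)$-dimensional volume of the histories with $r$ leaves, so that $v_1=1$, $v_2=1/4$ and $v_3=5/96$. Let $\kappa_*$ be the radius of convergence of $\sum_rv_r\kappa^r$.
\end{defin}

Lemma~\ref{lem:kappa} shows that $1\le\kappa_*\le16$. Set
\[
\kappa_q=\frac{\sigma}{\theta}\,a_q^{\,p}\,b_q^{1-p}\log\frac1{b_q}=\frac\sigma\theta\Big(\frac{a_q^\zeta}{b_q}\Big)^{1/(\zeta-1)}\log\frac1{b_q}.
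\]
We call $\Delta$ \emph{symmetric noise} if all its diagonal entries equal $a_q\ge1/q$ and all its other entries are equal. In that case $b_q=1/q$.

\begin{thm}\label{thm:sharp}
Let $d\lambda^2<1$.
\begin{enumerate}
\item If $b_q\to0$ and $\liminf\kappa_q>\kappa_*$, then reconstruction is robust whenever $k_q\ge C\log(1/b_q)$. Here $C$ also depends on $\liminf\kappa_q$.
\item If $D$ has an exponential moment, the noise is symmetric and $\limsup\kappa_q<\kappa_*$, then reconstruction fails for all large $q$.
\end{enumerate}
\end{thm}

\begin{example}
Take symmetric noise on a regular or Poisson tree with $d\lambda^2<1$, and let
\[
a_q^*=\Big(\frac{\kappa_*\,d^2\log(1/\lambda)}{\ee[D(D-1)]\,\log q}\Big)^{1/p}q^{-1/\zeta}.
\]
If $a_q\ge(1+\eps)a_q^*$, the accuracy tends to $E_\infty^\star$ at all depths beyond $C_\eps\log q$. If $a_q\le(1-\eps)a_q^*$, it tends to zero uniformly in the depth.
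\end{example}

In the rest of the parameter range there is no threshold.

\begin{thm}\label{thm:KS}
Let $d\lambda^2>1$, or let $d\lambda^2=1$ and $D$ have an exponential moment. If $\eta_q>0$ for all $q$, then there are depths $k_q^0$, depending on the channels, such that reconstruction is robust whenever $k_q\ge k_q^0$.
\end{thm}

Finally, the next statement contains Lee's theorem, with the same depth condition and only a second moment.

\begin{prop}\label{prop:Lee}
If $b_q\to0$, $b_q\le a_q^{\zeta+\eps}$ for some fixed $\eps>0$, and $a_q(d\lambda)^{k_q}\to\infty$, then reconstruction is robust.
\end{prop}

\begin{rem}
When the $I_j$ are all equal, as for circulant channels, Theorem~\ref{thm:general} locates the transition up to a constant factor. We do not classify channels that have many labels on each side of the criterion, and we know no closed form for $\kappa_*$.
\end{rem}

\subsection{Proof Idea}

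The following picture is heuristic. Regard a rare observation with likelihood ratio $\lambda^{-y}$ for the label $j$ as a particle with fuel $y$. Weight it by its probability times the $p$th power of that ratio. Moving up one level costs one unit of fuel and offers $d$ times as many places for the observation, so weight is conserved. When two particles meet, their ratios multiply and their fuel adds. Particles of total weight $m$ and fuel $y$ take part in about $ym$ mergers each before they expire. Summing over $y$ gives $I_j$. A likelihood ratio cannot exceed $q$, so mergers that would exceed it are wasted. This explains the constraint in Definition~\ref{def:hist}.

Section~\ref{sec:tests} reduces robustness to finding one good test for each label. Section~\ref{sec:general} builds such tests for arbitrary channels. It first separates a label from the average label by merging evidence across scales, and then amplifies the remaining differences between rows. Section~\ref{sec:boot} turns merger histories into tests and reaches $\kappa_*$. Section~\ref{sec:fail} proves the two converses by following the $p$th moment of belief propagation.

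\section{Robust Reconstruction From Tests of Single Labels}\label{sec:tests}

Order the children of each vertex. A \emph{statistic of height $k$} is a function of the noisy data of depth $k$ and of independent randomness. A \emph{test} is an event of the same kind. To \emph{thin} a statistic or test is to multiply it by an independent Bernoulli variable. We write $\pp_i,\ee_i$ for conditioning on $\tau_\rho=i$, so that $\pp=q^{-1}\sum_i\pp_i$.

A statistic $f$ can be evaluated on the subtree of any vertex $w$ at the right height, giving $f_w$. Given the tree and labels down to depth $t$, the values $f_w$ at depth $t$ are independent. Under $\pp_i$, the data below a vertex of depth $t$ have law $\lambda^t\pp_i+(1-\lambda^t)\pp$. A \emph{cluster} is a component of the open edges. The size of generation $t$ of the root cluster has mean $(d\lambda)^t$ and second moment at most $C(d\lambda)^{2t}$.

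\begin{lem}\label{lem:erase}
Fix $c\in(0,1]$. Let $X^c_{q,r}$ be the root posterior when each label at depth $r$ is revealed independently with probability $c$. Then $\lim_{r}\limsup_q\ee\|X_{q,r}-X^c_{q,r}\|=0$. Moreover, $\ee\max_iX_{q,r}(i)\to E_r^\star$ for fixed $r$.
\end{lem}

\begin{proof}
Fix $r$ and let $q\to\infty$. With high probability distinct clusters have distinct labels. An edge configuration that is compatible with the data and has $n$ clusters meeting the revealed set has likelihood $q^{-n}$. So the posterior of the edges converges to percolation conditioned to induce the observed partition of the revealed set. This is also their posterior when labels lie in $[0,1]$.

Call a vertex \emph{known} if it is revealed or lies on a path between two revealed vertices with equal labels. Put $S_u=\infty$ for known $u$. Otherwise put $S_u=\sum_v\lambda S_v/(1+(1-\lambda)S_v)$, where $v$ runs over the children and $S_v=\infty$ contributes $\lambda/(1-\lambda)$. An unknown vertex is joined to the revealed set through at most one child. By induction, if $u$ has no known ancestor, then $S_u$ is the odds that $u$ is joined to that set within its subtree, given the data there. Hence, in the limit, an unknown root is joined to no revealed vertex with probability $\pi_0=1/(1+S_\rho)$, and to a given topmost known vertex $z$ with probability
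\[
\pi_z=\frac1{1+S_\rho}\cdot\frac\lambda{1-\lambda}\prod_{u\text{ strictly between }\rho\text{ and }z}\frac{\lambda}{1+(1-\lambda)S_u}.
\]
For a known root put $\pi_\rho=1$. The posterior is within $o(1)$ of $\pi_0U_q+\sum_z\pi_z\delta_{\tau_z}$, which proves the second claim.

Erasing labels decreases every $S_u$. It therefore increases $\pi_0$, and it increases $\pi_z$ for each topmost known $z$ that stays known. The limiting distance between the posteriors is thus at most the original mass of those $z$ that become unknown. The mean of this mass is the probability that the root cluster reaches depth $r$ and the last common ancestor of its vertices at that depth becomes unknown. Almost surely, either the cluster is finite, or that ancestor is eventually a fixed vertex with two open branches whose generation sizes diverge. So the probability tends to zero as $r\to\infty$.
\end{proof}

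For a test $A$, let $A^{(h)}$ be the event that $A$ holds at two vertices of depth $h$ below different children of the root.

\begin{lem}\label{lem:witness}
For each small enough $c>0$ there are $h_0=h_0(c)$ and $\beta_*=\beta_*(c)\in(0,1/4]$ such that the following hold for $h_0\le h\le2h_0$.
\begin{enumerate}
\item If $A,B$ have equal height and $\pp_j(A),\pp_j(B)\ge c$, then $\pp_j(A^{(h)}\cap B^{(h)})\ge c$.
\item Let $\beta\le\beta_*$, and let $\pp_i(A)\le\beta$ outside a set $S$ of at most $\beta q$ labels. Then, for $i\notin S$,
\[
\pp_i(A^{(h)})\le\tfrac13\sqrt\beta\,\big(\pp_i(A)+\pp(A)\big)\le\beta/2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $n=(d\lambda)^{h-1}/2$. By the Paley-Zygmund inequality, with probability at least some $c_0>0$, two children of the root each have at least $n$ descendants at depth $h$ in the root cluster. Given this, the event in (1) fails with probability at most $4(1-c)^n$. This proves (1) for $c\le c_0/2$ and large $h_0$. For (2), a union bound over pairs gives $\pp_i(A^{(h)})\le\sigma d^{2h}(\pp_i(A)+\pp(A))^2$, and $\pp_i(A)+\pp(A)\le3\beta$.
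\end{proof}

\begin{lem}\label{lem:or}
There is $c_1>0$, small enough for Lemma~\ref{lem:witness}, with the following property. Let $\pp_j(A)\ge\alpha>0$ and $t=\lceil\log(1/\alpha)/\log(d\lambda)\rceil$. Let $A'$ be the event that $A$ holds at some vertex of depth $t$. Then
\[
\pp_j(A')\ge c_1,\qquad \pp(A')\le d\alpha^{-\zeta}\pp(A),\qquad \pp_i(A')\le d\alpha^{-\zeta}\big(\pp_i(A)+\pp(A)\big).
\]
\end{lem}

\begin{proof}
Let $S$ count the vertices of the root cluster at depth $t$ where $A$ holds. Then $\ee_jS\ge1$ and $\ee_jS^2\le\ee_jS+C(\ee_jS)^2$, which gives the first bound. The others are union bounds, since $d^t\le d\alpha^{-\zeta}$.
\end{proof}

\begin{prop}\label{prop:tests}
Fix a small $c>0$. Suppose that all but $o(q)$ labels $j$ have a test $A_j$ of height at most $h_q$, with
\[
\pp_j(A_j)\ge c,\qquad\max_{i\ne j}\pp_i(A_j)\le\beta_q,\qquad\sum_j\pp(A_j)\le\Sigma_q,
\]
where $1/q\le\beta_q\le\beta_*(c)$ and $\Sigma_q\ge1$. Then reconstruction is robust provided that
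\[
k_q-h_q-4h_0\log\Sigma_q/\log(1/\beta_q)\to\infty .
\]
\end{prop}

\begin{proof}
Fix $r$. Apply operations $A\mapsto A^{(h)}$ with $h_0\le h\le2h_0$ until each $A_j$ has height exactly $k_q-r$. This takes at least $(k_q-r-h_q)/(2h_0)$ rounds. By Lemma~\ref{lem:witness}, after $n$ rounds we have $\pp_j(A_j)\ge c$ and $\pp_i(A_j)\le\beta^{(n)}:=\max\{2^{-n}\beta_q,1/q\}$ for $i\neq j$. The next round changes $u_j=q^{-1}\sum_{i\ne j}\pp_i(A_j)$ into at most $(\beta^{(n)})^{1/2}(u_j+1/q)$. So once every test has had at least $n$ rounds,
\[
\sum_ju_j\le\beta_q^{n/2}\Sigma_q+2(\beta^{(n-1)})^{1/2}.
\]
For the final tests this tends to zero. Thin them so that $\pp_j(A_j)=c$.

Give a vertex of depth $r$ the label $j$ if $A_j$ is the only test that holds there, and leave it blank otherwise. The result can be coupled to agree with the revealed labels of Lemma~\ref{lem:erase} with probability $1-o(1)$. Let $H$ be the posterior of that lemma, evaluated on the decoded labels. Then $\limsup_q\ee\|X_{q,r}-H\|\le\eps_r$, where $\eps_r\to0$.

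By the Markov property, $W_{q,k_q}$ is the conditional expectation of $X_{q,r}$ given the noisy data and the auxiliary randomness. If the true boundary is also given, the conditional expectation is $X_{q,k_q}$. In both cases $H$ is measurable. By Jensen's inequality, $\ee\|W_{q,k_q}-H\|$ and $\ee\|X_{q,k_q}-H\|$ are at most $\eps_r+o(1)$. In particular both accuracies are within $2\eps_r+o(1)$ of $E_r^\star$. Let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lee}]
Apply Lemma~\ref{lem:or} to the test $\{\tilde\tau=j\}$ of height zero, with $\alpha=a_q$. Proposition~\ref{prop:tests} then applies with $h_q=t$, $\beta_q=3d\,b_q^{\eps/(\zeta+\eps)}$ and $\Sigma_q=d/b_q$. Indeed, $k_q-t\to\infty$ and $\log\Sigma_q/\log(1/\beta_q)$ is bounded.
\end{proof}

\section{Robust Reconstruction Under Arbitrary Noise Channels}\label{sec:general}

\subsection{Separating Two Labels}

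We first show that it suffices to separate a label from the average label.

\begin{prop}\label{prop:pair}
There are $\eps_*,c_2,C>0$ with the following property. Let $\eta_q>0$, and let $A$ be a test of height $k_0$ with $\pp_j(A)\ge c_1$ and $\pp(A)\le\eps_*$. Then some test $A_j$ of height at most $C(k_0+\log(q/\eta_q))$ has $\pp_j(A_j)\ge c_2$ and $\pp_i(A_j)\le\beta_*(c_2)$ for all $i\ne j$.
\end{prop}

\begin{proof}
Use Markov's inequality and Lemma~\ref{lem:witness} with $\beta=\sqrt{\eps_*}$. At every height $k\ge k_1:=k_0+h_0(c_1)$, we obtain a test $A_k'$ with $\pp_j(A_k')\ge c_1$ and $\pp(A_k')\le2\sqrt{\eps_*}$.

Choose $D_0$ so that $d_0=\ee\min(D,D_0)$ exceeds $1/\lambda$. For a large integer $h$ put $n=D_0^h$, $M=n^2$ and $R=\lambda(d_0\lambda)^{h-1}$. Until $h$ is fixed, constants do not depend on $h$ unless so marked. We choose $\eps_*$ last. Fix $i\ne j$, and let $V_k$ be the minimum of
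\[
\|f\|_*^2=\ee_if^2+\ee_jf^2+M^2\,\ee f^2
\]
over statistics of height $k$ with $\ee_if=0$ and $\ee_jf=1$. Using only the leftmost boundary vertex, we get $V_k\le CM^2\lambda^{-2k}\eta_q^{-2}$.

Let $k\ge k_1$, let $f$ attain $V=V_k$, and put $\psi=\one\{|f|>M\sqrt V\}$. Then $\|\psi\|_*^2\le M^{-2}$. Minimality of $V$ gives
\begin{equation}\label{eq:psi}
(\ee_j\psi-\ee_i\psi)^2\,V\le\|\psi-\ee_i\psi\|_*^2\le 9M^{-2}.
\end{equation}

Condition for the moment on the root having at least two children. Let $w$ range over the vertices of depth $h$ that are reached through the second child of the root, and after that only through the first $D_0$ children of each vertex. There are at most $n$ of them. The number in the root cluster has mean $R$ and second moment at most $CR^2$. Let $\Psi_w$ indicate that $\psi_{w'}=1$ for some $w'\ne w$, and put
\[
g=\sum_wf_w(1-\Psi_w).
\]
At most one nonzero term exceeds $M\sqrt V$ in absolute value, and if one does then the others vanish. So $g^2\le\sum_wf_w^2+n^2M^2V$. For every label $l$, it follows that
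\begin{equation}\label{eq:gl}
\ee_lg^2\le R\,\ee_lf^2+2n^2M^2V .
\end{equation}

Next we condition on the first $h$ generations and their open edges, and compare $\pp_i$ with $\pp_j$. If $w$ is in the root cluster, then $f_w$ is independent of $\Psi_w$, whose mean is at most $n/M^2$. If it is not, then $f_w$ has second moment at most $V/M^2$. In that case, given all data outside the root cluster, the two means of $\Psi_w$ differ by at most $3n/(M\sqrt V)$, by~\eqref{eq:psi}. In both cases the two means of $f_w\Psi_w$ differ by at most $3n/M^2$, and its second moments are at most $nV/M^2$. Summing over $w$, we obtain
\[
\ee_jg-\ee_ig\ge R-3n^2/M^2\ge R/2,\qquad \ee_ig^2\le CRV,\qquad \ee_jg^2\le CRV+CR^2 .
\]

Let $\tilde f=g-\ee_ig$ if the root has at least two children and $A'_{k+h-1}$ holds at the first child. Let $\tilde f=0$ otherwise. The two branches are independent given the root label. Hence, now without conditioning, $\ee_i\tilde f=0$ and $\ee_j\tilde f\ge cR$. Averaging~\eqref{eq:gl} over $l$ against the probability of the test gives
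\[
M^2\,\ee\tilde f^2\le2RV+C_h\sqrt{\eps_*}\,V\le3RV
\]
for small $\eps_*$. So $f'=\tilde f/\ee_j\tilde f$ satisfies, for a constant $C_1$,
\[
\ee_if'^2+M^2\,\ee f'^2\le C_1V/R,\qquad \ee_jf'^2\le C_1V/R+C_1 .
\]

If $R\ge4C_1$, then $V_{k+h}\le V_k/2+C_1$. After $O_h(k_1+\log(1/\eta_q))$ steps we have $V\le3C_1$. At the next step, the test $B_i=\{f'>1/2\}$ satisfies $\pp_j(B_i)\ge1/(8C_1)$ by Cauchy-Schwarz. It also satisfies $\pp_i(B_i),\pp(B_i)\le12C_1^2/R$. Choose $c_2\le1/(8C_1)$ small, put $\beta=\beta_*(c_2)$, and fix $h$ so that $12C_1^2/R\le\beta^2$.

We may give all the $B_i$ the same height. Group them into pairs, repeating one if necessary, and replace each pair $B,B'$ by $B^{(h_0)}\cap B'^{(h_0)}$, where $h_0=h_0(c_2)$. After $\lceil\log_2q\rceil$ rounds a single test $A_j$ remains, and $\pp_j(A_j)\ge c_2$ by Lemma~\ref{lem:witness}(1). For each $i$, this test is contained in an iterate of $B_i$ under $B\mapsto B^{(h_0)}$. The set $\{l:\pp_l(B_i)>\beta\}$ has at most $\beta q$ elements and omits $i$. So Lemma~\ref{lem:witness}(2) gives $\pp_i(A_j)\le\beta$.
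\end{proof}

\subsection{Merging Rare Evidence}

Fix $j$. A statistic $f\ge0$ of height $k$ has \emph{mass} $m$ and \emph{range} $[x,x']$ if
\[
\ee f^\zeta\le m\le\ee_jf
\]
and its nonzero values lie in $[(d\lambda)^{x-k},(d\lambda)^{x'-k}]$. For example, let $\ell=\Delta_{j\tilde\tau}/\bar\Delta_{\tilde\tau}$. Then
\begin{equation}\label{eq:slice}
\ell^{p-1}\one\{\log\ell/\theta\in J\}\quad\text{has height $0$, range $J$ and mass }\ \ee[\ell^p;\ \log\ell/\theta\in J].
\end{equation}
Thinning lowers the mass at will. If $\ee f^\zeta\le m$ and $\ee_jf\ge\varrho m$, then $\varrho^{p-1}f$ has mass $\varrho^pm$. We call this \emph{rescaling}. It lowers the range by $\log(1/\varrho)/\theta$.

Fix an integer $C_0\ge4p+2$, and put $\sigma_0=\pp(D\ge2)/d^2$.

\begin{lem}\label{lem:merge}
There are $c,C>0$ with the following property. Let $f$ and $g$ have height $k$, masses $m$ and $m'$, and ranges $[x_1,x_2]$ and $[x,x+n]$. Here $x,n$ are positive integers with $k+C_0n\le x\le x_1$. If $\eps=C(1+m+m')e^{-cn}$ is at most $c$, then some statistic of height $x-n$ has range $[x_1-1,x_2+3n]$ and mass $(1-\eps)\,m\,(1+\sigma_0nm')$.
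\end{lem}

\begin{proof}
Thin so that $\ee_jf=m$ and $\ee_jg=m'$. Put $t=x-k-2n$, so that $\lambda^t\le d^{-4n}$. Evaluate $f$ and $g$ at depth $t+n$, and let $F$ be the largest of the following \emph{candidates}, or zero if there is none.
\begin{itemize}
\item Each vertex $w$ at that depth gives $(d\lambda)^{-t-n}f_w$.
\item Let $u$ lie $h$ levels above that depth, where $t<h\le t+n$. Each $w$ below its first child and $w'$ below its second child give $(d\lambda)^{-t-n-h}f_wg_{w'}$.
\end{itemize}
The range of $F$ is $[x_1,x_2+3n]$.

Candidates of the first kind contribute at most $m$ to $\ee F^\zeta$. For the second kind, condition on $u$ having at least two children and label $i$. Then $\sum_wf_w^\zeta$ has mean at most $d^{h-1}(\ee f^\zeta+\lambda^t\ee_if^\zeta)$. The independent variable $\max_{w'}g_{w'}^\zeta$ is at most $d^{t+3n}$, and its mean, averaged over $i$, is at most $d^{h-1}m'$. There are $d^{t+n-h}$ choices of $u$ on average. So each $h$ contributes at most $\sigma_0mm'+m\lambda^td^{3n}$, and
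\[
\ee F^\zeta\le m(1+\sigma_0nm'+nd^{-n}).
\]

Under $\pp_j$, keep only the candidates whose vertices lie in the root cluster. Their sum has mean exactly $m(1+\sigma_0nm')$. Call a cluster vertex at depth $t+n$ active if $f$ or $g$ is nonzero there. This has probability at most $(m+m')(d\lambda)^{-t-2n}$. Discard a candidate if there is an active vertex other than its own one or two. At most one nonzero candidate survives, so $F$ is at least the sum of the survivors.

In the first moment calculation, the vertices on the paths to a candidate have size-biased offspring, except that $u$ is conditioned to have at least two children. These laws have finite mean. So the expected number of other cluster vertices at depth $t+n$ is at most $C(d\lambda)^{t+n}$. Therefore
\[
\ee_jF\ge\big(1-C(m+m')(d\lambda)^{-n}\big)\,m\,(1+\sigma_0nm').
\]
Rescaling completes the proof.
\end{proof}

\begin{prop}\label{prop:scales}
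Let $\bar k=3\log q/\theta$. Suppose that every test $A$ of height at most $\bar k$ satisfies $\pp(A)\ge(\eps_*/d)\,\pp_j(A)^\zeta$. Then $I_j\le C$.
\end{prop}

\begin{proof}
\emph{Step 1: one scale.} We claim that there is a constant $K$ such that any statistic of height $k$, mass $m$ and range $[x,x+n]$ satisfies
\begin{equation}\label{eq:onescale}
nm\le K,\qquad\text{provided that $x,n$ are positive integers and }\ k+C_0n\le x\le\bar k-8n .
\end{equation}
Let $A_y$ be the event that the statistic lies in $[(d\lambda)^y,(d\lambda)^{y+1})$. At most $n+1$ of these events are nonempty. The hypothesis and H\"older's inequality give
\[
m\le\sum_y(d\lambda)^{y+1}\pp_j(A_y)\le C\sum_y\big(d^y\pp(A_y)\big)^{1/\zeta}\le Cn^{1/p}m^{1/\zeta}.
\]
Thus $m\le Cn$, which settles bounded $n$.

For large $n$ we use induction. Lemma~\ref{lem:merge} with $f=g$ gives a statistic of height $x-n$, range $[x-1,x+4n]$ and mass at least $cnm^2$. Put $n'=\lfloor n/(2C_0)\rfloor$, and cut this range into a bounded number of intervals of length at most $n'-1$. Keep the interval that contributes most to $\ee_j$, and rescale. We obtain mass at least $cnm^2$ and a range $[x',x'+n']$ with $x-C\le x'\le x+4n$. The conditions in~\eqref{eq:onescale} hold for this statistic, so $(nm)^2\le CK$. This is at most $K^2$ if $K$ is large.

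\emph{Step 2: all scales.} Let $n_0$ be a large constant. For each $n=2^i\ge n_0$, divide $[3C_0n,6C_0n]$ into intervals of length $n/2$. Select the interval for which the mass in~\eqref{eq:slice} is largest. The sum of $n$ times this mass is at least $cI_j-C$. Keep the best residue class of $i$ modulo $7$, and drop the intervals of mass zero. This leaves scales $n_1<n_2<\cdots$, with ratios at least $128$, and statistics $f_l$ of masses $m_l$ such that
\[
\sum_ln_lm_l\ge cI_j-C .
\]
Widen the $l$th interval by $n_l/4$ on each side to get $[x_l,x_l+n_l]$. Since $\ell\le q$, we have $x_l\le\bar k-8n_l$.

At stage $l=1,2,\dots$, replace each $f_{l'}$ with $l'>l$ by the output of Lemma~\ref{lem:merge} for $f=f_{l'}$ and $g=f_l$. The new common height is at most $x_l\le C_0n_{l'}$, while $x_{l'}\ge2C_0n_{l'}$. Each end of the range of $f_{l'}$ moves in total by at most $3\sum_{l<l'}n_l\le n_{l'}/4$. So~\eqref{eq:onescale} applies to every statistic at every stage. In particular all masses are at most $K$, and we may use the error $\eps_l=Ce^{-cn_l}$ at stage $l$. For large $n_0$, the products $\pi_l=\prod_{l'<l}(1-\eps_{l'})$ are at least $1/2$.

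Just before stage $l$, each $f_{l'}$ with $l'\ge l$ has mass $G_lm_{l'}$, where
\[
G_1=1,\qquad G_{l+1}=(1-\eps_l)\,G_l\,(1+\sigma_0n_lm_lG_l).
\]
By~\eqref{eq:onescale} we have $n_lm_lG_l\le K$. Hence
\[
\frac{\pi_l}{G_l}-\frac{\pi_{l+1}}{G_{l+1}}=\frac{\pi_l\sigma_0n_lm_l}{1+\sigma_0n_lm_lG_l}\ge\frac{\sigma_0n_lm_l}{2(1+\sigma_0K)} .
\]
The left side sums to at most one. This bounds $\sum_ln_lm_l$, and therefore $I_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
If $I_j$ is large enough, Proposition~\ref{prop:scales} gives a test of height $O(\log q)$ with $\pp(A)<(\eps_*/d)\alpha^\zeta$, where $\alpha=\pp_j(A)$. Since $\pp(A)\ge\alpha/q$, we have $\log(1/\alpha)=O(\log q)$. Apply Lemma~\ref{lem:or}, then Proposition~\ref{prop:pair}, and finally Proposition~\ref{prop:tests} with $\Sigma_q=q$.
\end{proof}

\subsection{At and Above the Kesten-Stigum Bound}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
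\emph{Step 1: reduction to two labels.} Let $\mathcal V_k$ be the space of vectors $(\ee_if)_{i\in[q]}$, where $f$ is a bounded statistic of height $k$. It contains the constants, so the transition matrix of an edge maps it onto itself. Multiplying statistics at the first two children shows that $\mathcal V_{k+1}$ contains the coordinatewise product of any two elements of $\mathcal V_k$. Since $\mathcal V_0$ separates labels, $\mathcal V_k=\mathbb R^q$ once $2^k\ge q$. So, for each $j$ and each small enough $\eta>0$, some test has probability $\frac12+\eta$ under $\pp_j$ and exactly $\frac12$ under every other $\pp_i$. We call its outcomes \emph{marks}, and from now on use only the marks and the tree above them.

\emph{Step 2: $\eta$ may be taken independent of $q$.} If $d\lambda^2>1$, truncate the degrees above the marks while keeping this inequality. We may thus assume an exponential moment. At a given height above the marks, let $Q_1$ and $Q_0$ be the laws of the data when the root label is $j$ and when it is not. Under $Q_0$, let $U=dQ_1/dQ_0-1$ have second moment $\chi$ and third moment $\mu$. Put $\eps=(1-\lambda)/q$. One level higher these moments satisfy
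\[
1+\chi'=\Phi(1+\tilde\chi),\qquad 1+3\chi'+\mu'=\Phi(1+3\tilde\chi+\tilde\mu),
\]
where
\[
\tilde\chi=\lambda^2\!\int\!\frac{U^2\,dQ_0}{1+\eps U}\in[\lambda^2(\chi-\eps\mu),2\chi],\qquad \tilde\mu=\lambda^3\!\int\!\frac{U^3\,dQ_0}{(1+\eps U)^2}\le\lambda^3\mu .
\]
Suppose that $\mu\le K\chi^2$ and $\chi\le\chi_*$, where $\chi_*\le1/K$ is small. For large $q$, Taylor expansion gives
\[
d\lambda^2\chi+c\chi^2\le\chi'\le C\chi,\qquad\mu'\le(d\lambda^3K+C)\chi^2,
\]
with $C$ independent of $K$. With $K=C/(1-\lambda)$ it follows that $\mu'\le K\chi'^2$. Initially $\mu=0$ and $\chi=4\eta^2$. So at some height $\chi_*\le\chi\le C\chi_*$ and $\mu\le C$. There $\int|U|\,dQ_0\ge\chi^2/(\mu+2)\ge c$, by Cauchy-Schwarz and $U\ge-1$. Randomizing the test $\{U>0\}$ gives new marks with a constant $\eta$.

\emph{Step 3: a good test.} At any fixed height above the new marks, the laws $Q_0,Q_1$ converge in total variation, as $q\to\infty$, to those with $\eps=0$. We work in this limit, where $\chi'\ge\chi+c\chi^2$. Put $\varrho=\lambda^4\pp(D\ge2)$. Choose a height and a number $B\geq1$ such that $R_0=(1+U)\one\{1+U\le B\}$ satisfies $\varrho\int R_0^2\,dQ_0\ge2$. Let $R_{l+1}$ be $\lambda^2$ times the product of $R_l$ at the first two children, or zero if there are fewer. By induction,
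\[
R_l\le B^{2^l},\qquad \varrho\int R_l^2\,dQ_0\ge2^{2^l},
\]
and $Q_1\ge R_lQ_0$ on events determined by $R_l$. The two displayed bounds force $\sup_{t\ge1}t^2Q_0(R_l>t)\to\infty$. So tests $A=\{R_l>t\}$ make $Q_0(A)/Q_1(A)^2$ as small as we wish. Since $\zeta\le2$, Lemma~\ref{lem:or} and Proposition~\ref{prop:tests} finish the proof.
\end{proof}

\section{Bootstrapping to the Critical Label Retention}\label{sec:boot}

Let the particles of Definition~\ref{def:hist} start with fuel $x_0\in[1/2,1]$. This does not change $v_r$, since no merger is allowed before the fuel has dropped to $1/2$. The \emph{expiry} of a particle is the time at which its fuel would run out. Particles with expiries $y,y'$ may merge at time $t$ exactly when
\begin{equation}\label{eq:allowed}
t\le\min(y,y')\qquad\text{and}\qquad y+y'-2t\le1 .
\end{equation}
The new expiry is $y+y'-t$. Given $\kappa$, the \emph{weight} on histories with $r$ leaves is $\kappa^r2^{1-r}$ times volume.

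For $\eps\le1/8$, call a set of histories \emph{$(z,\eps)$-ready} if all mergers occur by time $z-4\eps$ and the final expiry lies in $[z,z+\eps]$. Let $\eps'\le\eps$. Two such histories can be merged so that the new expiry lies in $[z+3\eps,z+3\eps+\eps']$. The times that achieve this form an interval of length $\eps'$ inside $[z-3\eps-\eps',z-\eps]$, and they satisfy~\eqref{eq:allowed}. Therefore
\begin{equation}\label{eq:double}
\text{a $(z,\eps)$-ready set of weight $u$ yields a $(z+3\eps,\eps')$-ready set of weight $\eps'u^2/2$.}
\end{equation}

\begin{lem}\label{lem:kappa}
We have $1\le\kappa_*\le16$.
\end{lem}

\begin{proof}
The times allowed by~\eqref{eq:allowed} form an interval of length at most $1/2$. So $v_r\le\frac14\sum_iv_iv_{r-i}$, and comparison with the Catalan numbers gives $v_r\le1$. Iterating~\eqref{eq:double} from a single particle, with $\eps=\eps'=1/8$, gives $v_{2^n}\ge16^{1-2^n}$.
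\end{proof}

A \emph{lattice history} has its merger times in $N^{-1}\mathbb Z$, strictly increasing towards the root. If it has $r$ leaves, its weight is $\kappa^r(2N)^{1-r}$.

\begin{lem}\label{lem:lattice}
Fix $\kappa>\kappa_*$, and let the initial fuel tend to $x_0\in(1/2,1)$ as $N\to\infty$. For large $N$, there are an integer $k=O(N)$ and a set of lattice histories of total weight at least $N^5$ with the following properties. Each has at most $N$ leaves, is complete by time $k/N$, and keeps the fuel of every particle in $[N^{-1/2},1-N^{-1/2}]$ until that time.
\end{lem}

\begin{proof}
Choose $\varrho>1$ with $\varrho^7<\kappa/\kappa_*$. We have $v_i\le C_\varrho(\varrho/\kappa_*)^i$ for all $i$, and $v_r\ge(\varrho\kappa_*)^{-r}$ for infinitely many $r$. Take a large such $r$, and put $\eps=\varrho^{-3r}$. Histories whose last merger leaves fuel at most $5\eps$ contribute at most $2\eps\sum_iv_iv_{r-i}\le v_r/2$ to $v_r$. All expiries are at most $r$. So the remaining histories contain, for some $z$, a $(z,\eps)$-ready set of weight $u\ge\eps\kappa^rv_r/(4r)$. Fix $r$ so large that $\eps u>64$ and $\eps<1/8$.

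The defining inequalities of this set are strict outside a null set. By Riemann sums, for large $N$ there is a $(z,\eps)$-ready set of lattice histories of weight $u_0\ge32/\eps$, with all fuel bounded away from $0$ and $1$. Now perform~\eqref{eq:double} on the lattice, with $\eps_n=2^{-n}\eps$. As long as $\eps_nN\ge4$, each interval of merger times contains at least $\eps_nN/4$ lattice points. Thus $\eps_{n+1}u_{n+1}\ge(\eps_nu_n)^2/16$, and $u_n\ge2^{2^n}$.

Stop at the first $n$ with $2^{2^n}\ge N^5$. The resulting set is $(z_n,\eps_n)$-ready, where $z_n\le z+6\eps$ and $\eps_n$ has order $1/\log N$. Its histories have $O(\log N)$ leaves. Take $k=\lfloor(z_n-\eps_n)N\rfloor$. At the added mergers and at time $k/N$, all amounts of fuel lie in $[\eps_n,7\eps]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Fix $\kappa$ with $\kappa_*<\kappa<\liminf\kappa_q$. Put
\[
N=\frac{\log(1/b_q)}\theta,\qquad\sigma_N=\frac{\ee[D(D-1);D\le N]}{d^2},\qquad m=\frac\kappa{\sigma_NN},
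\]
and define $x$ by $b_q=md^{-x}$. Then $x/N\to1/p\in(1/2,1)$. For large $q$ we have $a_q\ge m(d\lambda)^{-x}$. Fix $j$, and thin $\{\tilde\tau=j\}$ to a test $A$ with $\pp_j(A)=m(d\lambda)^{-x}$. For $i\ne j$ we have $\pp_i(A)\le md^{-x}$.

A \emph{type} is a pair of integers $z=(r,n)$ with $1\le r\le N$ and $n\ge0$, such that $y(z)=rx-n$ lies in $[\sqrt N,N-\sqrt N]$. It records the numbers of leaves and edges in a subtree. There are at most $N^2$ types, and each has $n\le N^2$. Let $A_{0,(1,0)}=A$, and let the other $A_{0,z}$ be empty. For a type $z$, the test $A_{k+1,z}$ holds in either of two cases:
\begin{itemize}
\item $A_{k,z-(0,1)}$ holds at some child;
\item there are at most $N$ children, and $A_{k,z_1},A_{k,z_2}$ hold at two distinct children for some types with $z_1+z_2=z-(0,2)$.
\end{itemize}
Define functions $w_k$, supported on types, by $w_0=m\one_{\{(1,0)\}}$ and
\[
w_{k+1}(z)=w_k\big(z-(0,1)\big)+\frac{\sigma_N}2\sum_{z_1+z_2=z-(0,2)}w_k(z_1)w_k(z_2).
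\]
Apply Lemma~\ref{lem:lattice} with initial fuel $x/N$. When the recursion is expanded, each of the histories in that lemma contributes $m^r(\sigma_N/2)^{r-1}$ to $\sum_zw_k(z)$. This equals its weight divided by $\sigma_NN$. So the first $k_*$ with $\sum_zw_{k_*}(z)\ge N^3$ satisfies $k_*=O(N)$.

We claim that, for $k\le k_*$, $z=(r,n)$, $y=y(z)$ and $i\ne j$,
\begin{equation}\label{eq:types}
(1-N^{-3})^n\le\frac{\pp_j(A_{k,z})}{w_k(z)(d\lambda)^{-y}}\le(1+N^{-3})^n,\qquad\frac{\pp_i(A_{k,z})}{w_k(z)d^{-y}}\le(1+N^{-3})^n .
\end{equation}
Here we omit types with $w_k(z)=0$, whose tests are empty.

The upper bounds follow together by induction. The probability that $A_{k,z}$ holds at a given child is, under $\pp_j$, at most $\lambda+q^{-1}+\lambda^y$ times the first bound. Under $\pp_i$ it is at most $1+\lambda^{-y}/q$ times the second bound. Since $1/q\le\lambda^N$, these factors are at most $\lambda(1+N^{-3})$ and $1+N^{-3}$. A union bound over children and pairs of children completes the step.

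For the lower bound, we give each vertex of the root cluster at most one type. A boundary vertex gets $(1,0)$ if $A$ holds there. A higher vertex gets the type prescribed above if it has exactly one typed open child, or if it has exactly two and at most $N$ children. It gets no type if the resulting pair is not a type, or in any other case. Let $\alpha_k(z)\le\pp_j(A_{k,z})$ be the probability of type $z$ at height $k$, and let $\alpha_k=\sum_z\alpha_k(z)$. Then
\begin{align*}
\alpha_{k+1}(z)={}&\lambda\,\ee\big[D(1-\lambda\alpha_k)^{D-1}\big]\,\alpha_k\big(z-(0,1)\big)\\
&+\frac{\lambda^2}2\,\ee\big[D(D-1)(1-\lambda\alpha_k)^{D-2};D\le N\big]\sum_{z_1+z_2=z-(0,2)}\alpha_k(z_1)\alpha_k(z_2).
\end{align*}
It follows that $\alpha_k(z)\le w_k(z)(d\lambda)^{-y}$, so $\alpha_k\le N^3(d\lambda)^{-\sqrt N}$ for $k<k_*$. The two expectations are therefore at least $(1-N^{-3})d$ and $(1-N^{-3})\sigma_Nd^2$. Induction now proves~\eqref{eq:types}.

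Choose $z$ with $w=w_{k_*}(z)\ge N$. Apply Lemma~\ref{lem:or} to $A_{k_*,z}$ with $\alpha=w(d\lambda)^{-y}/2$. By~\eqref{eq:types}, the resulting test $A_j$ has height $O(N)$, and
\[
\pp_j(A_j)\ge c_1,\qquad\max_{i\ne j}\pp_i(A_j)\le C\alpha^{-\zeta}wd^{-y}\le CN^{1-\zeta}\to0 .
\]
The height does not depend on $j$, and $A_j$ requires some boundary vertex to show $j$. Hence $\sum_j\pp(A_j)\le d^{O(N)}$, and Proposition~\ref{prop:tests} applies.
\end{proof}

\section{Failure of Reconstruction Below the Threshold}\label{sec:fail}

In this section $1<p<2$ and $D$ has an exponential moment.

\subsection{Moments of Belief Propagation}

A \emph{message} is the vector $X=(d\pp_j/d\pp)_{j\in[q]}$ of some observation of a uniform label, viewed as a random vector under $\pp$. Write $\av X=q^{-1}\sum_jX_j$, and apply products and functions coordinatewise. Then $\av X=1$ and $\ee X_j=1$.

Two conditionally independent observations have a joint message $X\star Y$. To obtain its law, take $X,Y$ independent, put $Z=\av{XY}$, and weight $XY/Z$ by $Z$. The messages $L_k=qW_{q,k}$ evolve by
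\[
L\longmapsto L'=Y^{\star D},\qquad Y=1-\lambda+\lambda L .
\]

All estimates below are uniform for $s$ in a compact neighborhood of $p$ inside $(1,2)$. Put
\[
\phi_s(x)=x^s-1-s(x-1),\qquad\phi=\phi_p,\qquad\dot\phi(x)=x^p\log x-x+1,\qquad\gamma(u)=\sqrt{1+u^2}-1 .
\]
On $[0,\infty)$ we have $(\sqrt x-1)^2\asymp\gamma(x-1)\le C\phi_s(x)$ and $\dot\phi(x)\asymp\phi(x)\log(2+x)$. By separating the cases $\max(x,y)\le2$ and $\max(x,y)>2$, one checks that
\begin{equation}\label{eq:persp}
yF(x/y)\le C\big(F(x)+F(y)\big)\qquad\text{for }x\ge0,\ y\ge1-\lambda,\ F\in\{\phi_s,\ \dot\phi,\ \gamma(\cdot-1)\}.
\end{equation}
Define
\[
m_j(X)=\ee\phi_s(X_j),\qquad h_j(X)=\ee\gamma(X_j-1),\qquad r_{ji}(X)=\ee[X_j^sX_i^{1-s}]-1 .
\]
We write $m,h$ for maxima over $j$. A hat adds the average over labels, as in $\hat m_j=m_j+q^{-1}\sum_im_i$. Jensen's inequality gives $\ee|X_j-1|\le C\sqrt{h_j(X)}$.

\begin{lem}\label{lem:star}
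Let $X,Y$ be independent messages with $Y\ge1-\lambda$. Then
\begin{align*}
m_j(X\star Y)={}&m_j(X)+m_j(Y)+\ee[\phi_s(X_j)\phi_s(Y_j)Z^{1-s}]\\
&+O\big(m_j(X)h(Y)+m_j(Y)h(X)+\sqrt{h(X)}\,\hat h_j(Y)\big).
\end{align*}
\end{lem}

\begin{proof}
Put $U=X-1$, $V=Y-1$ and $\omega=Z^{1-s}-1$. Since $1+m_j(X\star Y)=\ee[X_j^sY_j^s(1+\omega)]$, the error term is the mean of
\[
\omega\,\big[\phi_s(X_j)(1+sV_j)+\phi_s(Y_j)(1+sU_j)+1+sV_j+sU_j(1+sV_j)\big].
\]
As $Z\ge1-\lambda$, we have
\[
|\omega+(s-1)(Z-1)|\le C\gamma(Z-1),\qquad|v\omega|\le C\big(\gamma(v)+\gamma(Z-1)\big)\quad(v\in\mathbb R).
\]
The variable $Z-1=\av{UV}$ has mean zero given $X$, and also given $Y$. Since $\av{|U|}\le2$ and $\gamma$ is even and convex,
\[
\Xi:=\ee[\gamma(Z-1)\mid X]\le\frac2q\sum_i|U_i|\,h_i(Y).
\]
Thus $\Xi\le4h(Y)$ and $\ee\Xi\le C\sqrt{h(X)}\,\hat h_j(Y)$. Likewise $\ee[\gamma(Z-1)\mid Y]\le4h(X)$.

These bounds give $|\ee[\omega(1+sV_j)\mid X]|\le C(\Xi+h_j(Y))$. This controls the first term, and the second is symmetric to it. It also controls the fifth term, because $|U_j|\le1+C\phi_s(X_j)$ and $\ee|U_j|\le C\sqrt{h(X)}$. The third term is $O(\ee\Xi)$. The fourth is bounded by $C\,\ee[|V_j|\gamma(Z-1)]\le C(\ee\Xi+m_j(Y)h(X))$.
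\end{proof}

Put $\chi_s(x)=\phi_s(x)-\lambda^{-s}\phi_s(1-\lambda+\lambda x)$. Then $\chi_s(1)=\chi_s'(1)=0$ and
\[
\chi_s''(x)=s(s-1)\big[x^{s-2}-(x+\lambda^{-1}-1)^{s-2}\big]>0 .
\]
This function and its derivative in $s$ are integrable on $(0,\infty)$. Therefore
\begin{equation}\label{eq:chi}
\chi_s(x)\asymp\gamma(x-1),\qquad|\chi_s(x)-\chi_p(x)|\le C|s-p|\,\gamma(x-1).
\end{equation}
From here on, $m_j$ and $h_j$ without an argument refer to $L$.

\begin{lem}\label{lem:step}
We have $m_j(Y^{\star n})\le Cne^{Cnm}\hat m_j$ and $h(Y^{\star n})\le Cnh$. If $m$ is small enough, then
\begin{equation}\label{eq:step}
m_j(L')=\lambda^{s-p}\big(m_j-\ee\chi_s(L_j)\big)+Q_j+O\big(\hat m_jh+\sqrt h\,\hat h_j\big),
\end{equation}
where, with $X=Y^{\star n}$ independent of $Y$ in the $n$th term,
\[
0\le Q_j=\sum_{n\ge1}\pp(D>n)\,\ee[\phi_s(X_j)\phi_s(Y_j)Z^{1-s}]\le Cm\,\hat m_j .
\]
\end{lem}

\begin{proof}
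The quantity $1+r_{ji}$ is multiplicative under $\star$, and $r_{ji}(Y)\le C(m_j+m_i)$ by~\eqref{eq:persp}. Jensen's inequality gives $m_j(X)\le q^{-1}\sum_ir_{ji}(X)$. This proves the first bound. By convexity and the triangle inequality, $h(X)$ is comparable to the largest squared Hellinger distance between two of the laws $\pp_i$. That distance is subadditive over products, which proves the second bound. Now write
\[
m_j(L')=\sum_{n\ge0}\pp(D>n)\big[m_j(Y^{\star(n+1)})-m_j(Y^{\star n})\big]
\]
and apply Lemma~\ref{lem:star}. The errors are summable because of the exponential moment. Finally, $d\,m_j(Y)=\lambda^{s-p}(m_j-\ee\chi_s(L_j))$.
\end{proof}

\subsection{Arbitrary Channels}

Here $s=p$. Put $I(L)=\max_j\ee\dot\phi(L_j)$, so that $I(L_0)=\max_jI_j$. Note that
\begin{equation}\label{eq:fail}
\ee\max_jW_{q,k}(j)\le q^{-1}\big(q(1+m(L_k))\big)^{1/p},\qquad\ee\|W_{q,k}-U_q\|\le C\sqrt{m(L_k)} .
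\end{equation}
So Theorem~\ref{thm:general}(2) follows from the next statement.

\begin{prop}\label{prop:small}
There is $c>0$ such that, if $I(L_{k_0})\le c$, then $m(L_k)\le1$ for all $k\ge k_0$ and $m(L_k)\to0$.
\end{prop}

\begin{proof}
Let $\Theta=\dot\phi\,\one_{[1,\infty)}$. This function is convex, $|\Theta'(x)|\le C|x-1|$, and $0\le\dot\phi(x)-\Theta(x)\le C\gamma(x-1)$. Comparing the two sides near $1$ and near infinity shows that
\[
d\,\Theta(1-\lambda+\lambda x)=\Theta(x)-\theta\phi(x)+O(\gamma(x-1)).
\]
Define $G_j(X)=q^{-1}\sum_i\ee[X_i\Theta(X_j/X_i)]$. Let $L$ be a message for which $I=I(L)$ is small.

First we pass from $L$ to $Y$. Put $x=L_j/Y_i$. The ratio $Y_j/Y_i$ differs from $1-\lambda+\lambda x$ by $O(\min\{1,|L_i-1|\})$. The bound on $\Theta'$ and~\eqref{eq:persp} then give
\[
d\,Y_i\Theta(Y_j/Y_i)\le Y_i\Theta(L_j/Y_i)-\theta Y_i\phi(L_j/Y_i)+C\big(\gamma(L_j-1)+\gamma(L_i-1)\big).
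\]
The maps $y\mapsto y\Theta(L_j/y)$ and $y\mapsto y\phi(L_j/y)$ are convex. Also $Y_i=\lambda L_i+(1-\lambda)\av L$ and $\av Y=1$. Averaging over $i$ therefore yields
\[
d\,G_j(Y)\le G_j(L)-\theta m_j+C\hat h_j .
\]

Next we pass from $Y$ to $L'$. Under $\pp_i$, the ratio $L_j'/L_i'$ is a product of $D$ independent factors. Hence
\begin{equation}\label{eq:prod}
\ee[L_i'\dot\phi(L_j'/L_i')]=\Phi'\big(1+r_{ji}(Y)\big)\,\ee[Y_i\dot\phi(Y_j/Y_i)].
\end{equation}
By~\eqref{eq:persp}, the first factor is at most $d+C(m_j+m_i)$ and the second is at most $CI$. So $G_j(L')\le dG_j(Y)+C\hat h_j+CI\hat m_j$. Together with~\eqref{eq:chi} and~\eqref{eq:step}, this gives
\[
\hat G_j(L')\le\hat G_j(L)-\theta\hat m_j+C\hat h_j+CI\hat m_j,\qquad\hat m_j(L')\le\hat m_j-c\hat h_j+C\sqrt I\,\hat m_j .
\]

Put $J_j=\hat G_j+K\hat m_j$, with $K$ a large constant. For small $I$ we obtain
\[
J_j(L')\le J_j(L)-\tfrac\theta2\hat m_j .
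\]
Jensen's inequality gives $I(L)\le C\max_jJ_j(L)$. By~\eqref{eq:step} and~\eqref{eq:prod}, $\max_jJ_j(L_{k_0+1})\le CI(L_{k_0})$. So $I(L_k)$ stays small by induction, and $\sum_k\hat m_j(L_k)<\infty$ for every $j$.
\end{proof}

\subsection{The Sharp Constant}

For finite measures $\mu,\nu$ on $[0,\infty)$, restrict $\mu\otimes\nu$ to the closed set~\eqref{eq:allowed}, and let $\mathcal B_t(\mu,\nu)$ be its image under $(y,y')\mapsto y+y'-t$. Take the initial fuel $1/p$. Let $\Lambda_t^*$ be the distribution of the final expiry under the weight on histories completed by time $t$. Splitting a history at its last merger gives
\begin{equation}\label{eq:DR}
\Lambda_t^*=\kappa\delta_{1/p}+\frac12\int_0^t\mathcal B_u(\Lambda_u^*,\Lambda_u^*)\,du .
\end{equation}
For $\kappa<\kappa_*$, these measures increase to a measure $\Lambda^*_\infty$ of finite total mass $B=\sum_rv_r\kappa^r$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
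Symmetric noise with a smaller $a_q$ can be simulated from symmetric noise with a larger one. So we may assume $\kappa_q\to\kappa\in(0,\kappa_*)$. All coordinates of each message have the same law. Put $N=\log q/\theta$. In this proof, $m_k$ and $h_k$ denote $m(L_k)$ and $h(L_k)$ at $s=p$.

Fix a large $t_1$. Let $K_q$ be the first $k$ with $\sigma Nm_k>B+1$, or $\lfloor t_1N\rfloor$ if that is smaller. Implicit constants may now depend on $B$ and $t_1$. The variable $L_0(1)$ equals $qa_q=q^{1/p+o(1)}$ with probability $1/q$, and equals $1-O(a_q)$ otherwise. So $\sigma Nm_0\to\kappa$. For $k<K_q$, equation~\eqref{eq:step} gives $m_{k+1}\le m_k-ch_k+Cm_k^2$. Therefore
\begin{equation}\label{eq:diss}
\max_{k\le K_q}m_k=O(1/N),\qquad\sum_{k<K_q}h_k=O(1/N).
\end{equation}

\emph{Step 1: normalization does not strengthen mergers.} Let $\psi(y)=y^{1-p}-1+(p-1)(y-1)$, which is convex and nonnegative. Put
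\[
\Gamma(X)=\ee[X_1^p\av{\psi(X)}]=\frac1q\sum_ir_{1i}(X)-m(X).
\]
Let $L=L_k$ with $k<K_q$. Multiplicativity of $1+r_{1i}$ and Lemmas~\ref{lem:star} and~\ref{lem:step} give
\[
\Gamma(L')=d\,\Gamma(Y)+O(N^{-3/2}),\qquad\Gamma(Y^{\star n})=n\Gamma(Y)+O_n(N^{-3/2}).
\]
Fix $\lambda'\in(\lambda,1)$. We have $dY_1^p\le(\lambda'/\lambda)L_1^p+C$, and $\psi(Y_i)$ is at most both $\lambda\psi(L_i)$ and $C\gamma(L_i-1)$. Hence $d\,\Gamma(Y)\le\lambda'\Gamma(L)+Ch_k$. Also $\Gamma(L_0)=O(1/N)$ by~\eqref{eq:persp}. Summing and using~\eqref{eq:diss}, we get $\sum_{k<K_q}\Gamma(L_k)=O(N^{-1/2})$. So $\Gamma(L_k)+h_k\le N^{-5/4}$ for all but $o(N)$ values of $k<K_q$.

Fix $n$, take such a $k$, and let $X=Y^{\star n}$. Put $t(X)=\av{(1-X)_+}$. Then $Z\ge1-t(X)-t(Y)$, and
\[
\phi(X_1)\,t(X)^2\le CX_1^p\av{\psi(X)}+C\gamma(X_1-1).
\]
By Cauchy-Schwarz, $\ee[\phi(X_1)t(X)]=o(1/N)$, and the same holds for $Y$. Consequently
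\[
\ee[\phi(X_1)\phi(Y_1)(Z^{1-p}-1)_+]=o(N^{-2}).
\]
By Lemma~\ref{lem:step}, the terms of $N^2Q_1$ are dominated by a summable sequence in $n$. Thus replacing $Z^{1-p}$ by $\min(1,Z^{1-p})$ changes the sum of $Q_1$ over $k<K_q$ by $o(1/N)$.

\emph{Step 2: the law of the expiry.} Let $\xi(x)=\log\max(1,x)/\log q$, which lies in $[0,1]$ for $x\le q$. With $X,Y,Z$ as in Lemma~\ref{lem:step} for $L=L_k$, define measures of bounded mass on $[0,t_1+2]$ by
\begin{align*}
\mu_k(g)&=\sigma N\,\ee\big[\phi(L_k(1))\,g\big(\tfrac kN+\xi(L_k(1))\big)\big],\\
\nu_k(g)&=\sigma N^2\sum_{n\ge1}\pp(D>n)\,\ee\big[\phi(X_1)\phi(Y_1)\min(1,Z^{1-p})\,g\big(\tfrac kN+\xi(X_1)+\xi(Y_1)\big)\big].
\end{align*}
Put $\Lambda_k^q=\mu_0+N^{-1}\sum_{l<k}\nu_l$, and note that $\mu_0\to\kappa\delta_{1/p}$.

Fix $z\in\mathbb R$, and take $s=p+z/\log q$. Then $\lambda^{s-p}=e^{-z/N}$ and $Z^{1-s}=Z^{1-p}+O(1/N)$. Also $\phi_s(x)=(1+o(1))\phi(x)e^{z\xi(x)}$, uniformly on $[0,q]$. Multiply~\eqref{eq:step} for $L=L_l$ by $e^{z(l+1)/N}$, and sum over $l<k$. By~\eqref{eq:chi}, \eqref{eq:diss} and Step 1, the function $g(y)=e^{zy}$ satisfies
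\[
\mu_k(g)+\sigma N\sum_{l<k}\ee[\chi_p(L_l(1))]\,g(l/N)=\Lambda_k^q(g)+o(1),
\]
uniformly in $k\le K_q$. All three measures have bounded mass, so the Stone-Weierstrass theorem extends this identity to every continuous $g$. In particular,
\begin{equation}\label{eq:dom}
\mu_k(g)\le\Lambda^q_k(g)+o(1)\qquad\text{for continuous }g\ge0 .
\end{equation}

\emph{Step 3: comparison with histories.} The increments of $\Lambda_k^q$ have mass $O(1/N)$. So every subsequence has a further subsequence along which $K_q/N\to t_0$ and $\Lambda^q_{\min(\lfloor tN\rfloor,K_q)}$ converges weakly to some $\Lambda_t$ for every $t\le t_0$. If $k\le K_q$ and $k/N\to t$, then by~\eqref{eq:dom} every weak limit of $\mu_k$ is at most the restriction of $\Lambda_t$ to $[t,\infty)$.

Fix $t<t_0$ and let $k=\lfloor tN\rfloor$. Define $\mu^X$ and $\mu^Y$ like $\mu_k$, with $X_1$ and $Y_1$ in place of $L_k(1)$. We have $d\phi(Y_1)\le\phi(L_k(1))$ and $|\xi(Y_1)-\xi(L_k(1))|\le1/N$. So every weak limit of $d\mu^Y$ is also at most $\Lambda_t$ restricted to $[t,\infty)$. Lemma~\ref{lem:star}, applied with the exponents of Step 2, shows that $\mu^X-n\mu^Y\to0$ weakly.

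If $\xi(X_1)+\xi(Y_1)>1+\eps$, then $Z\ge X_1Y_1/q\ge q^\eps$, so such pairs contribute $o(1)$ to $\nu_k$. Apply the portmanteau theorem to the remaining closed set, and let $\eps\downarrow0$. Since $\sum_nn\,\pp(D>n)=\sigma d^2/2$, we obtain
\[
\limsup\nu_{\lfloor tN\rfloor}(g)\le\tfrac12\mathcal B_t(\Lambda_t,\Lambda_t)(g)\qquad\text{for continuous }g\ge0 .
\]
By the reverse Fatou lemma, $\Lambda_t$ satisfies~\eqref{eq:DR} with $\le$ in place of equality. The map $\mathcal B_u$ is bilinear, monotone and bounded. So the total mass $\delta(t)$ of $(\Lambda_t-\Lambda_t^*)_+$ obeys $\delta(t)\le C\int_0^t\delta(u)\,du$. Gr\"onwall's inequality gives $\Lambda_t\le\Lambda^*_t$. Hence
\[
\limsup\sigma Nm_{K_q}\le\Lambda_\infty^*([t_0,\infty))\le B .
\]

It follows that $K_q=\lfloor t_1N\rfloor$ for all large $q$, and $t_0=t_1$. Moreover
\[
I(L_{K_q})\le Cm_{K_q}\log q\le C\Lambda^*_\infty([t_1,\infty))+o(1),
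\]
where $C$ does not depend on $t_1$. Since $\Lambda^*_\infty$ is finite, we can choose $t_1$ so that Proposition~\ref{prop:small} applies with $k_0=K_q$. Together with~\eqref{eq:diss}, this gives $m(L_k)\le1$ for all $k$ and $m(L_k)\to0$. By~\eqref{eq:fail}, reconstruction fails.
\end{proof}

\end{document}
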